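\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\halg}{h_{\mathrm{alg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\gr}{gr}

\title{Short proofs of the addition formulas and the bridge theorem\\ for amenable monoid actions}
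\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For actions of a cancellative right amenable monoid, Dikranjan, Giordano Bruno and Virili proved that the topological entropy on compact groups and the algebraic entropy on discrete Abelian groups are additive, and that Pontryagin duality carries one entropy to the other. We give short, self-contained proofs of these three theorems in their full generality.

The Addition Theorem for the topological entropy follows from H\"older's inequality for the Haar measure on a finite power of the compact group. The Bridge Theorem follows from two inequalities about finite families of characters, in which no action appears. We use no Ore localization, no quasi-tilings and no Variational Principle, and we do not need the Ornstein--Weiss Lemma.
\end{abstract}

\section*{Introduction}

The \emph{topological entropy} $\htop$ goes back to Adler, Konheim and McAndrew \cite{AKM}, who defined it for a single continuous self-map of a compact space. It was later extended to actions of amenable groups (see \cite{OW,KL}), and then to actions of cancellative amenable semigroups \cite{CCK}.

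Let $S$ be a monoid and $K$ a compact group (all compact spaces are Hausdorff). A \emph{right $S$-action} $\rho$ on $K$ is a family $(\rho_s)_{s\in S}$ of continuous endomorphisms with $\rho_1=\mathrm{id}_K$ and $\rho_{st}=\rho_t\circ\rho_s$. A closed subgroup $H$, normal or not, is \emph{$S$-invariant} if $\rho_s(H)\subseteq H$ for all $s\in S$. In that case $\rho$ induces actions $\rho_H$ on $H$ and $\rho_{K/H}$ on the compact space $K/H$ of left cosets. The following is the first of the three main results of Dikranjan, Giordano Bruno and Virili \cite{DGV}.

\medskip\noindent
{\bf Topological Addition Theorem.}
\emph{If $\rho$ is a right action of a cancellative right amenable monoid $S$ on a compact group $K$, and $H$ is a closed $S$-invariant subgroup of $K$, then}
\[\htop(\rho)=\htop(\rho_H)+\htop(\rho_{K/H}).\]

For metrizable $K$, formulas of this kind are due to Yuzvinski \cite{Yuz} and Bowen \cite{Bow} for a single map, to Lind, Schmidt and Ward \cite{LSW} for $\Z^d$, and to Li \cite{Li} for countable amenable groups. Li's approach goes through the Variational Principle. The proof in \cite{DGV} treats amenable groups by means of conditional covering numbers and the quasi-tilings of \cite{OW}. It reaches monoids through an inverse limit construction, the Ore colocalization, which has to be shown exact and entropy-preserving. The question whether this construction can be avoided is raised at the end of \cite[\S4]{DGV}. Our proof answers it positively.

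We keep the outline of Bowen's argument: multiply separated sets for the inequality $\geq$, and cover a neighborhood of the fiber $H$ for the inequality $\leq$. The difficulty lies in passing from a covering of that neighborhood over one finite window $E\subseteq S$ to an estimate over a F\o lner set $F$. Instead of tiling $F$, we use all the translates $cE$, $c\in F$, at once. This is how Downarowicz, Frej and Romagnoli \cite{DFR} derive the ``infimum rule'' from Shearer's inequality. They prove that inequality for disjoint covers, following Bollob\'as and Thomason \cite{BT}, and show that it fails for general open covers. Our way around this obstacle is to thicken each orbit to a box in a finite power of $K$ and to replace counting by Haar measure. For volumes the required inequality is true: it is Finner's form of H\"older's inequality \cite{Fin}, and its proof takes a few lines. The thickening costs arbitrarily little, because the Haar measure is regular.

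\medskip
On the discrete side, a \emph{left $S$-action} $\lambda$ on an Abelian group $X$ is a family $(\lambda_s)_{s\in S}$ of endomorphisms with $\lambda_1=\mathrm{id}_X$ and $\lambda_{st}=\lambda_s\circ\lambda_t$. Its \emph{algebraic entropy} $\halg(\lambda)$ was defined in \cite{DFG}, extending \cite{Wei,Pet,DG}. Write $(-)^\wedge$ for the Pontryagin dual. A right action $\rho$ on a compact Abelian group $K$ has a dual left action on $K^\wedge$, given by $\rho^\wedge_s(\gamma)=\gamma\circ\rho_s$. The dual right action $\lambda^\wedge$ on $X^\wedge$ is defined in the same way. The second result of \cite{DGV} is:

\medskip\noindent
{\bf Bridge Theorem.}
\emph{Let $S$ be a cancellative right amenable monoid. Then:
\begin{enumerate}
\item[\rm(1)] $\htop(\rho)=\halg(\rho^\wedge)$ for every right $S$-action $\rho$ on a compact Abelian group;
\item[\rm(2)] $\halg(\lambda)=\htop(\lambda^\wedge)$ for every left $S$-action $\lambda$ on a discrete Abelian group.
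\end{enumerate}}

For a single map, versions of this theorem were obtained by Weiss \cite{Wei}, Peters \cite{Pet}, and Dikranjan and Giordano Bruno \cite{DG}. For countable amenable groups see \cite[Theorem~13.41]{KL}. The proof in \cite{DGV} reduces to group actions by Ore localization and colocalization, and then, developing Peters' method, compares actions on five normed monoids. We retain Peters' central idea, which is to compare both entropies with the integral of a product of non-negative positive-definite functions. We observe that two explicit functions on the circle suffice: the Poisson kernel and a power of the cosine. The resulting estimates hold for arbitrary finite families of characters, so it does not matter whether the action is invertible.

The third result is, here as in \cite{DGV}, an immediate consequence of the first two.

\medskip\noindent
{\bf Algebraic Addition Theorem.}
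\emph{If $\lambda$ is a left action of a cancellative right amenable monoid $S$ on an Abelian group $X$, and $Y$ is an $S$-invariant subgroup of $X$, then the induced actions on $Y$ and $X/Y$ satisfy}
\[\halg(\lambda)=\halg(\lambda_Y)+\halg(\lambda_{X/Y}).\]

Earlier special cases can be found in \cite{DG,DFG,DFGS}. When $S$ is a group, Bai and Liang \cite{BL} have recently given a purely algebraic proof, based on bivariant weak length functions.

\medskip
In \S\ref{sec:prelim} we define the two entropies and express $\htop$ through separated sets. The Topological Addition Theorem is proved in \S\ref{sec:AT}, and the other two theorems in \S\ref{sec:BT}. Beyond basic measure theory, we assume only Pontryagin duality and the textbook properties of compact groups in Fact~\ref{fact}.

\section{Preliminary definitions and results}\label{sec:prelim}

\subsection{F\o lner nets and the two entropies}

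We write $\Pf(Z)$ for the set of non-empty finite subsets of a set $Z$. From now on $S$ is a cancellative right amenable monoid. Thus we can fix a \emph{right F\o lner net}, that is, a net $\{F_i\}_{i\in I}$ in $\Pf(S)$ such that
\begin{equation}\label{folner}
\lim_{i\in I}\frac{|F_iE\setminus F_i|}{|F_i|}=0\qquad\text{for every }E\in\Pf(S).
\end{equation}
(It is equivalent to require this for singletons $E$.) The \emph{growth rate} of a function $\varphi\colon\Pf(S)\to[1,\infty)$ is
\[\gr_F\varphi(F)=\limsup_{i\in I}\frac{\log\varphi(F_i)}{|F_i|}.\]

For a right action $\rho$ by continuous maps on a compact space, and an open cover $\U$ of that space, let $\U_F=\bigvee_{s\in F}\rho_s^{-1}(\U)$, and let $N(\U_F)$ be the least size of a subcover of $\U_F$. For a left action $\lambda$ on an Abelian group $X$, and a finite set $A\subseteq X$ containing $0$, let $T_F(A)=\sum_{s\in F}\lambda_s(A)$. The two entropies, with values in $[0,\infty]$, are
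\[\htop(\rho)=\sup_{\U}\,\gr_F N(\U_F)\qquad\text{and}\qquad\halg(\lambda)=\sup_{A}\,\gr_F|T_F(A)|.\]
The upper limits in these two formulas are known to be limits, independent of the F\o lner net \cite{CCK,DFG}, and they are written as such in \cite{DGV}. We shall not use this.

\subsection{Separated sets in compact groups}

Let $K$ be a compact group. We denote by $\B$ the family of the open symmetric neighborhoods of $1$ that are invariant under conjugation. The following properties are standard (see \cite{HR,HM}).

\begin{fact}\label{fact}
The group $K$ has a regular, translation-invariant Borel probability measure $\mu$, positive on non-empty open sets. Moreover:
\begin{enumerate}
\item[\rm(1)] $\B$ is a base of neighborhoods of $1$;
\item[\rm(2)] if $Z\subseteq O\subseteq K$, with $Z$ compact and $O$ open, then $VZ\subseteq O$ for some $V\in\B$;
\item[\rm(3)] for every open cover of $K$ there is $U\in\B$ such that each set $xU$ lies in a member of the cover.
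\end{enumerate}
\end{fact}

Let $B$ be a symmetric neighborhood of $1$. A set $D\subseteq K$ is \emph{$B$-separated} if $x^{-1}y\notin B$ for all distinct $x,y\in D$. For $Z\subseteq K$, let $\sep(Z,B)$ be the largest size of a $B$-separated subset of $Z$. This number is finite by compactness, it is unchanged by left translation of $Z$, and it can only increase when $B$ shrinks. A separated subset of largest size cannot be enlarged, so
\begin{equation}\label{span}
Z\subseteq DB\quad\text{for some }D\subseteq Z\text{ with }|D|=\sep(Z,B).
\end{equation}
In particular, $K$ is a union of $\sep(K,B)$ left translates of $B$. Hence, for any other symmetric neighborhood $B'$ of $1$,
\begin{equation}\label{chain}
1\leq\sep(K,B)\,\mu(B)\qquad\text{and}\qquad\sep(K,B')\leq\sep(K,B)\,\sep(B,B').
\end{equation}

Now let $\rho$ be a right $S$-action on $K$ and $H$ a closed $S$-invariant subgroup. For $B\subseteq K$ and $F\in\Pf(S)$, put
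\[C_F(B)=\bigcap_{s\in F}\rho_s^{-1}(B).\]
If $U\in\B$, then $UH=HU=HUH$ is an open symmetric neighborhood of $1$, and so is $C_F(UH)$. The next lemma is the usual comparison between open covers and Bowen's separated sets.

\begin{lemma}\label{bowen}
In the above notation,
\[\htop(\rho_{K/H})=\sup_{U\in\B}\gr_F\sep(K,C_F(UH))\qquad\text{and}\qquad\htop(\rho)=\sup_{U\in\B}\gr_F\sep(K,C_F(U)).\]
\end{lemma}
\begin{proof}
The second formula is the case $H=\{1\}$ of the first. Let $\pi\colon K\to K/H$ be the projection, which is open.

Given $U\in\B$, take $V\in\B$ with $VV\subseteq U$, and let $\V=\{\pi(zV):z\in K\}$. If $\pi(x)$ and $\pi(y)$ lie in the same member of $\V_F$, then $\rho_s(x^{-1}y)\in HVVH\subseteq UH$ for all $s\in F$. Hence $\sep(K,C_F(UH))\leq N(\V_F)$.

Conversely, let $\U$ be an open cover of $K/H$. By Fact~\ref{fact}(3), there is $U\in\B$ such that each $\pi(xU)$ lies in a member of $\U$. Since $\rho_s(xC_F(UH))\subseteq\rho_s(x)UH$ for $s\in F$, each $\pi(xC_F(UH))$ lies in a member of $\U_F$. Hence $N(\U_F)\leq\sep(K,C_F(UH))$, by \eqref{span}.
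\end{proof}

\section{The Topological Addition Theorem}\label{sec:AT}

In this section $K$, $H$ and $\rho$ are as above. We first prove the estimate that replaces quasi-tilings, and then deduce the theorem.

\subsection{A volume estimate}

The following lemma is a special case of Finner's inequality \cite{Fin}. We include its standard proof.

\begin{lemma}\label{holder}
Let $\nu$ be the product measure on a finite power $\Omega^J$ of a probability space, and let $k\geq1$ be an integer. Let $(A_c)_{c\in F}$ be a finite family of measurable subsets of $\Omega^J$. Suppose that, for each $j\in J$, the set $A_c$ depends on the $j$-th coordinate for at most $k$ indices $c$. Then
\[\nu\Big(\bigcap_{c\in F}A_c\Big)\leq\prod_{c\in F}\nu(A_c)^{1/k}.\]
\end{lemma}
\begin{proof}
Let $M_j$ denote integration in the $j$-th coordinate. If $f_c\colon\Omega^J\to[0,1]$ are measurable functions, at most $k$ of which depend on that coordinate, then
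\[M_j\Big(\prod_{c}f_c^{1/k}\Big)\leq\prod_{c}(M_jf_c)^{1/k}.\]
Indeed, the factors that do not depend on the $j$-th coordinate come out of the integral. To the others we apply H\"older's inequality with $k$ exponents equal to $k$, adding constant factors $1$ if necessary. Replacing $f_c$ by $M_jf_c$ creates no new dependence on any coordinate. So we can start from the characteristic functions of the sets $A_c$ and apply the displayed inequality for each $j\in J$ in turn.
\end{proof}

The next proposition is the only place in the paper where cancellativity and amenability are used.

\begin{proposition}\label{key}
For all $U\in\B$ and $\eps>0$ there is $V\in\B$ with the following property. If $E\in\Pf(S)$, $D\in\Pf(K)$ and $1\in B\subseteq D\,C_E(V)$, then
\[\gr_F\sep(C_F(B),C_F(U))\leq\frac{\log|D|}{|E|}+\eps.\]
\end{proposition}
\begin{proof}
Choose a compact neighborhood $Q$ of $1$ with $QQ^{-1}\subseteq U$. By the outer regularity of $\mu$ and Fact~\ref{fact}(2), there is $V\in\B$ such that
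\[\mu(VQ)\leq e^{\eps}\mu(Q).\]
Let $E$, $D$ and $B$ be as in the statement, and let $F\in\Pf(S)$. Put $J=F\cup FE$ and give $K^J$ the product measure $\nu=\mu^J$. To each $x\in K$ we attach the box
\[R(x)=\prod_{s\in J}\rho_s(x)Q,\qquad\text{of measure }\mu(Q)^{|J|}.\]
If $R(x)$ meets $R(x')$, then $\rho_s(x^{-1}x')\in QQ^{-1}\subseteq U$ for all $s\in J$. So the boxes attached to the points of a $C_F(U)$-separated set are pairwise disjoint.

For $c\in F$, let
\[A_c=\bigcup_{d\in D}\big\{y\in K^J: y_{ct}\in\rho_t(d)VQ\text{ for all }t\in E\big\}.\]
If $x\in C_F(B)$ and $c\in F$, then $\rho_c(x)\in d\,C_E(V)$ for some $d\in D$. This gives $\rho_{ct}(x)=\rho_t(\rho_c(x))\in\rho_t(d)V$ for all $t\in E$, and hence $R(x)\subseteq A_c$.

By left cancellation, the elements $ct$ with $t\in E$ are distinct, so $\nu(A_c)\leq|D|\,\mu(VQ)^{|E|}$. The set $A_c$ depends only on the coordinates in $cE$ and, by right cancellation, each $s\in J$ belongs to $cE$ for at most $|E|$ elements $c$. Lemma~\ref{holder}, with $k=|E|$, now yields
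\[\sep(C_F(B),C_F(U))\cdot\mu(Q)^{|J|}\leq\nu\Big(\bigcap_{c\in F}A_c\Big)\leq|D|^{|F|/|E|}\mu(VQ)^{|F|}\leq|D|^{|F|/|E|}e^{\eps|F|}\mu(Q)^{|F|}.\]
As $|J|-|F|=|FE\setminus F|$, we obtain
\[\frac{\log\sep(C_F(B),C_F(U))}{|F|}\leq\frac{\log|D|}{|E|}+\eps+\frac{|FE\setminus F|}{|F|}\log\frac1{\mu(Q)}.\]
By \eqref{folner}, the last term tends to $0$ along the F\o lner net.
\end{proof}

\subsection{Proof of the Topological Addition Theorem}

\begin{proof}[\bf Proof of the Topological Addition Theorem]
For $U\in\B$, let
\[\alpha(U)=\inf_{E\in\Pf(S)}\frac{\log\sep(H,C_E(U))}{|E|},\qquad\text{and put}\qquad\alpha=\sup_{U\in\B}\alpha(U).\]
We shall prove that
\begin{equation}\label{main}
\htop(\rho)=\alpha+\htop(\rho_{K/H}).
\end{equation}
This is enough. Indeed, $\alpha(U)$ depends only on $\rho_H$ and $U\cap H$, and it can only increase when $U\cap H$ shrinks. The sets $U\cap H$ form a base at $1$ in $H$, so $\alpha$ depends only on $\rho_H$, and not on the ambient group. Therefore \eqref{main}, applied with $H$ in place of $K$, gives $\htop(\rho_H)=\alpha$.

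\smallskip
\emph{The inequality $\geq$ in \eqref{main}.} Let $U\in\B$ and $F\in\Pf(S)$. Take a $C_F(UH)$-separated set $P\subseteq K$ and a $C_F(U)$-separated set $D\subseteq H$. Suppose that $(xd)^{-1}x'd'\in C_F(U)$, with $x,x'\in P$ and $d,d'\in D$. Then $\rho_s(x^{-1}x')\in HUH=UH$ for all $s\in F$. This forces $x=x'$, and then $d=d'$. So $PD$ is a $C_F(U)$-separated set of size $|P||D|$, and
\[\sep(K,C_F(U))\geq\sep(H,C_F(U))\,\sep(K,C_F(UH))\geq e^{\alpha(U)|F|}\sep(K,C_F(UH)).\]
By Lemma~\ref{bowen}, $\htop(\rho)\geq\alpha(U)+\gr_F\sep(K,C_F(UH))$. Both summands can only increase when $U$ shrinks, so the supremum of their sum over $U\in\B$ is $\alpha+\htop(\rho_{K/H})$.

\smallskip
\emph{The inequality $\leq$ in \eqref{main}.} Let $U\in\B$ and $\eps>0$, and take $V$ as in Proposition~\ref{key}. Let $E\in\Pf(S)$ be arbitrary. By \eqref{span}, we have $H\subseteq D\,C_E(V)$ for a set $D$ of size $\sep(H,C_E(V))$. Since $H$ is compact and $D\,C_E(V)$ is open, there is $W\in\B$ with $WH\subseteq D\,C_E(V)$. By \eqref{chain}, for every $F\in\Pf(S)$,
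\[\sep(K,C_F(U))\leq\sep(K,C_F(WH))\cdot\sep(C_F(WH),C_F(U)).\]
Apply Lemma~\ref{bowen} to the first factor, and Proposition~\ref{key} with $B=WH$ to the second:
\[\gr_F\sep(K,C_F(U))\leq\htop(\rho_{K/H})+\frac{\log\sep(H,C_E(V))}{|E|}+\eps.\]
As $V$ does not depend on $E$, the infimum over $E$ of the right-hand side is $\htop(\rho_{K/H})+\alpha(V)+\eps$, which is at most $\htop(\rho_{K/H})+\alpha+\eps$. Since $U$ and $\eps$ were arbitrary, Lemma~\ref{bowen} completes the proof.
\end{proof}

\begin{remark}
The equality $\htop(\rho_H)=\alpha$ computes the entropy of an action on a compact group without any F\o lner net. For countable amenable groups acting on compact metrizable spaces, the corresponding infimum formula was proved in \cite{DFR} with the Variational Principle, and recently by Qu, Liang and Zhang \cite{QLZ} with quasi-tilings.
\end{remark}

\section{The Bridge Theorem and the Algebraic Addition Theorem}\label{sec:BT}

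In this section $K$ is a compact Abelian group, written additively, and $X=K^\wedge$ is the group of continuous homomorphisms from $K$ to $\T=\R/\Z$. For $\theta\in\T$, let $\|\theta\|$ be the distance from $\theta$ to $0$, and let $\ee(\theta)=\exp(2\pi\mathrm i\theta)$.

\subsection{Sumsets and Bohr sets}

Let $\chi=(\chi_1,\dots,\chi_n)$ be a finite family in $X$, possibly with repetitions. For $k\in\Z^n$, write $k\cdot\chi=\sum_jk_j\chi_j$. For $m\in\N$ and $\delta>0$, consider the sumset and the Bohr set
\[P_m(\chi)=\{k\cdot\chi:|k_j|\leq m\text{ for all }j\}\subseteq X,\qquad B_\delta(\chi)=\{x\in K:\|\chi_j(x)\|<\delta\text{ for all }j\}.\]
We compare $|P_m(\chi)|$ with $\sep(K,B_\delta(\chi))$ by means of the following construction.

Let $p(\theta)=\sum_{l\in\Z}p_l\,\ee(l\theta)$ be a non-negative function on $\T$, with $p_l\geq0$ for all $l$ and $p(0)=\sum_lp_l=1$. Multiplying absolutely convergent series, we get a non-negative continuous function on $K$:
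\begin{equation}\label{expansion}
f(x)=\prod_{j=1}^np(\chi_j(x))=\sum_{\gamma\in X}w(\gamma)\,\ee(\gamma(x)),\qquad\text{where}\quad w(\gamma)=\sum_{k\in\Z^n,\ k\cdot\chi=\gamma}p_{k_1}\cdots p_{k_n}.
\end{equation}
Evaluation at $x=0$ and the orthogonality of characters give, respectively,
\begin{equation}\label{weights}
\sum_{\gamma\in X}w(\gamma)=1\qquad\text{and}\qquad0\leq w(\gamma)=\int_Kf(x)\,\ee(-\gamma(x))\,d\mu(x)\leq\int_Kf\,d\mu=w(0).
\end{equation}

\begin{proposition}\label{poisson}
For every $\eps>0$ there is $\delta>0$ such that, for all $n$ and all $\chi\in X^n$,
\[|P_1(\chi)|\leq e^{\eps n}\sep(K,B_\delta(\chi)).\]
\end{proposition}
\begin{proof}
Put $r=e^{-\eps/2}$, and let $p$ be the normalized Poisson kernel
\[p(\theta)=\frac{1-r}{1+r}\sum_{l\in\Z}r^{|l|}\,\ee(l\theta)=\frac{(1-r)^2}{|1-r\,\ee(\theta)|^2}.\]
Its coefficients satisfy $p_{l\pm1}\geq rp_l$. Let $\gamma=b\cdot\chi$ with $b\in\{-1,0,1\}^n$. The translation $k\mapsto k+b$ maps the solutions of $k\cdot\chi=0$ bijectively onto those of $k\cdot\chi=\gamma$, so \eqref{expansion} gives $w(\gamma)\geq r^nw(0)$. Summing over $\gamma\in P_1(\chi)$ and using \eqref{weights}, we get
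\[1\geq r^nw(0)\,|P_1(\chi)|.\]
Choose $\delta>0$ such that $p(\theta)\geq r$ whenever $\|\theta\|<\delta$. Then $f\geq r^n$ on $B_\delta(\chi)$ and so, by \eqref{chain},
\[w(0)=\int_Kf\,d\mu\geq r^n\mu(B_\delta(\chi))\geq\frac{r^n}{\sep(K,B_\delta(\chi))}.\]
The last two displays give the claim.
\end{proof}

\begin{proposition}\label{cosine}
For all $\eps,\delta>0$ there is $m\in\N$ such that, for all $n$ and all $\chi\in X^n$,
\[\sep(K,B_\delta(\chi))\leq e^{\eps n}|P_m(\chi)|.\]
\end{proposition}
\begin{proof}
Fix a finite partition $\mathcal L$ of $\T$ into arcs of length less than $\delta$, one of which has $0$ in its interior. Let
\[p(\theta)=\cos^{2m}(\pi\theta)=\Big(\frac{\ee(-\theta)+2+\ee(\theta)}4\Big)^m.\]
We have $0\leq p\leq1$ and, as $m\to\infty$, the function $p$ tends to $0$ uniformly outside the arc containing $0$. So we can fix $m$ such that $\sum_{L\in\mathcal L}\sup_Lp\leq e^{\eps}$. Since $p_l=0$ for $|l|>m$, the function $w$ vanishes outside $P_m(\chi)$, and \eqref{weights} gives
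\[1\leq w(0)\,|P_m(\chi)|.\]
Let $D\subseteq K$ be $B_\delta(\chi)$-separated. For each $x\in K$, the points $(\chi_j(x-d))_{j=1}^n\in\T^n$, with $d\in D$, lie in pairwise distinct boxes $L_1\times\dots\times L_n$, with $L_j\in\mathcal L$. Hence
\[\sum_{d\in D}f(x-d)\leq\Big(\sum_{L\in\mathcal L}\sup_Lp\Big)^n\leq e^{\eps n}.\]
Integrating over $x$ gives $|D|\,w(0)\leq e^{\eps n}$, and therefore $|D|\leq e^{\eps n}|P_m(\chi)|$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[\bf Proof of the Bridge Theorem]
(1) Let $\rho$ be a right $S$-action on $K$, and let $\lambda=\rho^\wedge$. Let $A$ be a finite subset of $X$ containing $0$, which we also regard as a finite family. For $F\in\Pf(S)$, the family $\chi=(\lambda_s(\gamma))_{(s,\gamma)\in F\times A}$ has $n=|F||A|$ terms. Directly from the definitions,
\[P_m(\chi)=T_F(P_m(A))\qquad\text{and}\qquad B_\delta(\chi)=C_F(B_\delta(A)).\]
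Note that $A\subseteq P_1(A)$ and $B_\delta(A)\in\B$.

Given $\eps>0$, take $\delta$ as in Proposition~\ref{poisson}; it does not depend on $F$. By Lemma~\ref{bowen},
\[\gr_F|T_F(A)|\leq\eps|A|+\gr_F\sep(K,C_F(B_\delta(A)))\leq\eps|A|+\htop(\rho).\]
Letting $\eps\to0$ and then taking the supremum over $A$, we obtain $\halg(\lambda)\leq\htop(\rho)$.

Given $\eps,\delta>0$, take $m$ as in Proposition~\ref{cosine}; again, it does not depend on $F$. Then
\[\gr_F\sep(K,C_F(B_\delta(A)))\leq\eps|A|+\gr_F|T_F(P_m(A))|\leq\eps|A|+\halg(\lambda).\]
Letting $\eps\to0$, we see that the left-hand side is at most $\halg(\lambda)$. Since $K$ is compact and its characters separate points, the sets $B_\delta(A)$ form a base of neighborhoods of $0$ as $A$ and $\delta$ vary. So Lemma~\ref{bowen} gives $\htop(\rho)\leq\halg(\lambda)$.

\smallskip
(2) Apply (1) to $\rho=\lambda^\wedge$, whose dual action is isomorphic to $\lambda$ by Pontryagin duality.
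\end{proof}

\begin{remark}
This proof uses neither cancellativity nor \eqref{folner}. So the Bridge Theorem holds for an arbitrary monoid, if both entropies are computed along the same arbitrary net of non-empty finite subsets.
\end{remark}

\begin{proof}[\bf Proof of the Algebraic Addition Theorem]
Let $K=X^\wedge$ and $\rho=\lambda^\wedge$. The annihilator $H$ of $Y$ is a closed $S$-invariant subgroup of $K$. By Pontryagin duality, the natural maps $(X/Y)^\wedge\to H$ and $K/H\to Y^\wedge$ are topological isomorphisms, and they are $S$-equivariant. The Bridge Theorem and the Topological Addition Theorem now give
\[\halg(\lambda)=\htop(\rho)=\htop(\rho_{K/H})+\htop(\rho_H)=\halg(\lambda_Y)+\halg(\lambda_{X/Y}).\qedhere\]
\end{proof}

\end{document}
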